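# Neumann Eigenvalues and Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a bounded domain $\Omega\subset\mathbb R^d$, let $\mathcal N_\Omega(\lambda)$ be the number of eigenvalues of its Neumann Laplacian below $\lambda$. Weyl's law predicts that this number grows like a universal multiple of $|\Omega|\lambda^{d/2}$.

Netrusov and Safarov (2005) proved the law for Hölder boundaries of exponent greater than $(d-1)/d$. They also showed that this threshold cannot be lowered, and found the worst possible order of the remainder. Their results do not say what the remainder is asymptotic to, nor what replaces the law at the threshold.

This paper answers both questions for the domain below the graph of a fractional Brownian field, in every dimension and for every Hurst index $H$. Almost surely, the remainder is asymptotic to a deterministic positive multiple of $\lambda^{(d-1)/(2H)}$. This exponent always exceeds the one predicted by the Weyl–Berry conjecture.

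Brownian motion in the plane lies exactly at the threshold, and there the constant is computed. The ratio $\mathcal N_\Omega(\lambda)/\lambda$ converges to $|\Omega|/(4\pi)$ plus one eighth of the quadratic variation of the boundary.

## 1. Introduction

### 1.1 The Setting

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be a bounded domain. Its Neumann Laplacian is the operator defined by the form $\int_\Omega|\nabla u|^2$ on $W^{1,2}(\Omega)$. When the spectrum is discrete, let $\mathcal N_\Omega(\lambda)$ count the eigenvalues less than $\lambda$, and set

$$\mathcal R_\Omega(\lambda)=\mathcal N_\Omega(\lambda)-c_d|\Omega|\lambda^{d/2}.$$

Here $|\Omega|$ is the volume of $\Omega$, and $(2\pi)^dc_d$ is the volume of the unit ball. *Weyl's law* is the statement that $\mathcal R_\Omega(\lambda)=o(\lambda^{d/2})$.

For smooth domains with few periodic billiard orbits, the remainder is asymptotic to a multiple of $\lambda^{(d-1)/2}$ [Iv]. Berry [Be] asked what becomes of this term when the boundary is a fractal of dimension $D$, and conjectured that it is then a multiple of $\lambda^{D/2}$. For Dirichlet conditions, the conjecture has been corrected and studied extensively [BC, La, FV, LP, MV]. In that case the leading term is never in doubt, since Weyl's law holds on every bounded open set [Ro].

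With Neumann conditions, a rough boundary can affect the leading term, and can even create essential spectrum [HSS]. Berry's question then takes the following form.

**Boundary Term Problem.** *Determine the asymptotic behaviour of $\mathcal R_\Omega(\lambda)$ when the boundary is rough at every point and at every scale. When Weyl's law fails, find the law that replaces it.*

### 1.2 The Case of Hölder Boundaries

Lapidus [La] bounded the Neumann remainder in terms of the Minkowski dimension of the boundary, under an extension hypothesis on the domain. Domains below rough graphs need not satisfy this hypothesis. For them, the reference result is the following [NS, Corollary 1.6 and Theorem 1.10].

**Theorem 1.1** (Netrusov & Safarov, 2005). *If the boundary of $\Omega$ is locally the graph of a Hölder function of exponent $\alpha\in(0,1)$, then $\mathcal R_\Omega(\lambda)=O(\lambda^{(d-1)/(2\alpha)})$. For every such $\alpha$ there is a domain for which this order is attained.*

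Weyl's law therefore holds when $\alpha>(d-1)/d$, and can fail otherwise. Further remainder bounds appear in [Ne, KS], and Dietze [Di] extends the theory to Schrödinger operators.

Extra Neumann eigenvalues are known to come from thin parts of a domain, on which the Laplacian resembles a one-dimensional operator. Jakšić, Molchanov and Simon [JMS] obtain exact asymptotics in this way for cusps. Evans and Harris [EH1, EH2] compare the Laplacian of a ridged domain with an operator on a tree. To the best of our knowledge, no asymptotic formula for $\mathcal R_\Omega$ has been obtained for a nowhere differentiable graph.

### 1.3 Counting Eigenvalues below a Brownian Graph

Put $n=d-1$ and $Q=(0,1)^n$, and fix $H\in(0,1)$. The *fractional Brownian field* of index $H$ is the centred Gaussian field $B$ on $\mathbb R^n$, with continuous paths, such that

$$B(0)=0\qquad\text{and}\qquad \mathbb E\big[(B(x)-B(x'))^2\big]=|x-x'|^{2H}.$$

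When $n=1$ and $H=1/2$, it is standard two-sided Brownian motion. Let $\sigma>0$, and let $c$ be any real such that $f=c+\sigma B$ is positive on $\overline Q$. The domain under consideration is

$$\Omega=\{(x,y):x\in Q,\ 0<y<f(x)\}.\tag{1.1}$$

**First Main Theorem** (Brownian Boundary). *Let $d=2$ and $H=1/2$. Almost surely, for all admissible $\sigma$ and $c$,*

$$\lim_{\lambda\to\infty}\frac{\mathcal N_\Omega(\lambda)}{\lambda}=\frac{|\Omega|}{4\pi}+\frac{\sigma^2}{8}.$$

The quantity $\sigma^2$ is the quadratic variation of $f$ on $[0,1]$. The corresponding Dirichlet limit is $|\Omega|/(4\pi)$, so the two spectra together determine the quadratic variation of the boundary.

**Second Main Theorem** (Fractional Brownian Boundary). *For every $d\ge2$ and $H\in(0,1)$ there is a deterministic constant $\kappa=\kappa(d,H)\in(0,\infty)$ with the following property. Almost surely, for all admissible $\sigma$ and $c$,*

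$$\mathcal N_\Omega(\lambda)=c_d|\Omega|\lambda^{d/2}+(\kappa+o(1))\,(\sigma^2\lambda)^{\frac{d-1}{2H}}\qquad\text{as }\lambda\to\infty.$$

This solves the Boundary Term Problem for the domains (1.1). There are three regimes.

- When $H>(d-1)/d$, Weyl's law holds, and the theorem gives its second term.
- When $H=(d-1)/d$, the leading coefficient increases by $\kappa\sigma^d$.
- When $H<(d-1)/d$, the boundary term dominates the volume term.

The graph of $B$ has dimension $d-H$ [Ad], and

$$\frac{d-1}{H}-(d-H)=\frac{(1-H)(d-1-H)}{H}>0.$$

Berry's exponent is thus incorrect for the Neumann problem on all these domains.

*Remark.* The conclusions pass to every process whose law on $C(\overline Q)$ is absolutely continuous with respect to that of $B$. The First Main Theorem holds, for instance, for Brownian motion with constant drift.

### 1.4 Eigenvalues and Trees

Call a connected component of $\{x\in Q:f(x)>y\}$ an *island at level $y$*. The islands are nested, and so they form a tree. A *tree function* is a function $u\in W^{1,2}(\Omega)$ with $\nabla_xu=0$, that is, one which is constant on every island. Let $\mathcal T(k)$ count the eigenvalues less than $k^2$ of the form $\int_\Omega|\nabla u|^2$ restricted to tree functions.

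**Tree Counting Theorem.** *Almost surely, $\mathcal T(k)=(\kappa+o(1))(\sigma k)^{n/H}$ as $k\to\infty$, with the constant $\kappa$ of the Second Main Theorem.*

The exponent has a simple explanation. The graph has about $h^{-n/H}$ peaks of height $h$. Each has width about $h^{1/H}$ and carries a vertical vibration of frequency about $1/h$. When $n=1$, the number $1/H$ is also the dimension of the tree coded by the path [Pi].

The constant $\kappa$ is given by the limit (3.1) below. It is evaluated here only in the Brownian case. Deterministic boundaries, such as Weierstrass graphs, are not covered.

**Organisation of the paper.** Section 2 proves a law of large numbers by a second moment estimate. Section 3 derives the Second Main Theorem and the Tree Counting Theorem from it and from two deterministic propositions. These are proved in Sections 4 and 5. Section 6 shows that $\kappa(2,1/2)=1/8$, which gives the First Main Theorem.

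**Notation and standard facts.** The relation $a\ll b$ means that $a\le Cb$ for some constant $C$. The norm $\|\cdot\|$ is that of $L^2$, and $\operatorname{osc}g=\max g-\min g$. Fix once and for all $\gamma\in(0,H)$ so close to $H$ that

$$\beta:=1+\frac{n-1}{\gamma}\;<\;p:=\frac nH .$$

Note that $p>1$. For a function $g$ on $\overline Q$, let $[g]$ be $1$ plus its Hölder seminorm of order $\gamma$. Given a cube $J=x_J+\rho Q$, put

$$g_J(z)=\rho^{-H}\big(g(x_J+\rho z)-g(x_J)\big)\qquad(z\in\overline Q).$$

Let $\mathcal D_m$ be the family of dyadic subcubes of $Q$ of side $2^{-m}$. The following facts are standard; see [Ad, Ja, MP].

- **(P1)** The field $B$ is self-similar and has stationary increments. In particular, each $B_J$ has the law of $B$ on $\overline Q$.
- **(P2)** The random variable $[B]$ has finite moments of all orders.
- **(P3)** If $\mu$ is a finitely supported signed measure of total mass zero, then $\mathbb E\big[(\int B\,d\mu)^2\big]=C\int|\widehat\mu(\xi)|^2|\xi|^{-n-2H}d\xi$, where $C=C(n,H)>0$.
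- **(P4)** Let $G_1,G_2$ be linear spaces of jointly Gaussian centred variables, with $|\mathbb E[XY]|\le\theta\|X\|\|Y\|$ for all $X\in G_1$ and $Y\in G_2$. Then square integrable functions of $G_1$ and of $G_2$ have correlation at most $\theta$ in absolute value ([KR]; see [Ja, Chapter 10]).

Eigenvalues are always counted variationally. The number of eigenvalues of a form $\mathfrak q$ below $k^2$ is the largest dimension of a subspace on whose nonzero elements $\mathfrak q(u)<k^2\|u\|^2$.

## 2. A Law of Large Numbers over Dyadic Cubes

This section contains the probabilistic input to the Second Main Theorem. For $n=1$, the correlation bound (2.1) is due to Norros and Saksman [NoS].

**Proposition 2.1.** *Let $\Phi$ be a Borel function on $C(\overline Q)$ with $\mathbb E[\Phi(B)^2]<\infty$. Then, almost surely,*

$$2^{-mn}\sum_{J\in\mathcal D_m}\Phi(B_J)\longrightarrow\mathbb E[\Phi(B)]\qquad\text{as }m\to\infty.$$

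*Proof.* Let $\mu,\mu'$ be finitely supported measures on $\overline Q$ of total mass zero, and let $|a|\ge4\sqrt n$. Put $X=\int B\,d\mu$ and $Y=\int B(a+\cdot)\,d\mu'$. Then

$$\mathbb E[XY]=-\tfrac12\iint|x-x'-a|^{2H}\,d\mu(x)\,d\mu'(x').$$

Affine functions of $x-x'$ contribute nothing to this integral. Subtract from $|z-a|^{2H}$ its first order Taylor polynomial at $z=0$. Multiply the result by a fixed smooth cutoff which equals $1$ on $[-1,1]^n$ and is supported in $[-2,2]^n$, and call the product $F$.

All derivatives of $F$ of order at most $n+2$ are $O(|a|^{2H-2})$. Hence

$$|\widehat F(\xi)|\ll|a|^{2H-2}(1+|\xi|)^{-n-2}\le|a|^{2H-2}|\xi|^{-n-2H}.$$

Fourier inversion, the Cauchy–Schwarz inequality and (P3) give

$$|\mathbb E[XY]|\ll\int|\widehat F|\,|\widehat\mu|\,|\widehat{\mu'}|\ll|a|^{2H-2}\|X\|\|Y\|.\tag{2.1}$$

By (P1) and (P4), for all $J,J'\in\mathcal D_m$,

$$|\operatorname{Cov}(\Phi(B_J),\Phi(B_{J'}))|\ll(1+2^m|x_J-x_{J'}|)^{2H-2}\,\mathbb E[\Phi(B)^2].$$

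The variance of the average in the statement is therefore $O(m\,2^{-m\min\{n,\,2-2H\}})$. This is summable in $m$, so Chebyshev's inequality and the Borel–Cantelli Lemma complete the proof. ∎

Taking $\Phi=\operatorname{osc}$ shows that, almost surely,

$$\sum_{J\in\mathcal D_j}\operatorname{osc}_{\overline J}f\ll2^{j(n-H)}\qquad\text{for all }j\ge0,\tag{2.2}$$

with an implicit constant depending on the path and on $\sigma$.

## 3. Counting Eigenvalues

This section proves the Second Main Theorem and the Tree Counting Theorem, assuming Propositions 3.1 and 3.2. The combination of bracketing and superadditivity follows the usual construction of an integrated density of states, as in [KM].

### 3.1 Three Counting Functions in a Column

Given $g\in C(\overline Q)$, define the *column*

$$\mathcal C(g)=\{(x,y):x\in Q,\ \min g-1<y<g(x)\}.$$

Islands and tree functions are defined in $\mathcal C(g)$ as they are in $\Omega$. An island is *outer* if its closure meets $\partial Q$, and *inner* otherwise. For $t>0$ and $M\ge1$, consider the following numbers of eigenvalues below $t^2$:

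- $\nu_M(t;g)$, for the form $M^2\|\nabla_xu\|^2+\|\partial_yu\|^2$ on $W^{1,2}(\mathcal C(g))$;
- $\nu_\infty(t;g)$, for the form $\|\partial_yu\|^2$ on tree functions;
- $\nu^\circ(t;g)$, for the same form on tree functions which vanish on all outer islands.

All three are nondecreasing in $t$, and $\nu_M$ is nonincreasing in $M$. Moreover, $\nu^\circ\le\nu_\infty\le\nu_M$.

**Proposition 3.1** (Estimates in a Column). *The three counting functions are finite and Borel measurable in $g$. They have the following properties, where $t\ge1$.*

1. $\nu_1(t;g)\ll([g]t)^{1+n/\gamma}$.
2. *If $t'>t$, then $\lim_{M\to\infty}\nu_M(t;g)\le\nu_\infty(t';g)$.*
3. *If $0<\varepsilon<1/2$, then $\nu_\infty(t;g)\le\nu^\circ((1+4\varepsilon)t;g)+C_\varepsilon([g]t)^\beta$.*
4. *If $Q$ is divided into cubes $J$ of side $1/q$, then $\nu^\circ(t;g)\ge\sum_J\nu^\circ(tq^{-H};g_J)$.*

*The constants depend only on $n$, $\gamma$ and, where indicated, $\varepsilon$.*

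**Proposition 3.2** (Decomposition of the Domain). *Assume (2.2). Given $k\ge1$ and a large integer $m$, put*

$$\rho=2^{-m},\qquad t=\sigma k\rho^H,\qquad M=\sigma\rho^{H-1}.$$

*Suppose that $k\rho\le1$ and $t\ge1$. Then both $\mathcal R_\Omega(k^2)$ and $\mathcal T(k)$ lie between*

$$\sum_{J\in\mathcal D_m}\nu^\circ(t;B_J)-Ct\rho^{-n}\qquad\text{and}\qquad\sum_{J\in\mathcal D_m}\nu_M(t;B_J)+Ct\rho^{-n},$$

*where $C$ does not depend on $k$ or $m$.*

### 3.2 Definition of the Constant

Put $A(t)=\mathbb E[\nu^\circ(t;B)]$. This is finite by Proposition 3.1(1) and (P2).

**Lemma 3.3.** *The following limit exists in $(0,\infty]$:*

$$\kappa=\lim_{t\to\infty}\frac{A(t)}{t^p}.\tag{3.1}$$

*Proof.* Fix $t_0\ge1$. Given $t\ge t_0$, take $q=\lfloor(t/t_0)^{1/H}\rfloor$. Proposition 3.1(4) and (P1) give $A(t)\ge q^nA(t_0)$. Hence $\liminf A(t)/t^p\ge A(t_0)/t_0^p$. The limit therefore exists and equals $\sup_{t\ge1}A(t)/t^p$.

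To see that it is positive, let $\phi\in C_c^\infty(Q)$ equal $1$ at the centre $z_0$ of $Q$. By (P3), $\phi$ belongs to the Cameron–Martin space of $B$, so $B+L\phi$ and $B$ have equivalent laws for every $L$. Taking $L$ large shows that the event

$$B(z_0)>Y:=\max_{\partial Q}B$$

has positive probability. On this event, $\max\{y-Y,0\}$ is a nonzero tree function which vanishes on all outer islands. Thus $\nu^\circ(t;B)\ge1$ for large $t$, and $A(t)>0$ for some $t$. ∎

### 3.3 Derivation of the Second Main Theorem and of the Tree Counting Theorem

*Proof.* By Proposition 3.1(1) and (P2), Proposition 2.1 applies to $\nu^\circ(t;\cdot)$ and to $\nu_{M_0}(t;\cdot)$ for all rational $t\ge1$ and all integers $M_0\ge1$. Fix a path for which all these laws of large numbers hold, together with (2.2). This choice does not involve $\sigma$ or $c$.

Let $Z(k)$ denote either $\mathcal R_\Omega(k^2)/(\sigma k)^p$ or $\mathcal T(k)/(\sigma k)^p$. The goal is to show that $Z(k)\to\kappa$ and that $\kappa<\infty$.

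Fix a rational $\varepsilon\in(0,1/2)$ and an integer $\tau\ge1$, and put $t_i=\tau(1+\varepsilon)^i$. Below, $i$ ranges over the finitely many integers $i\ge0$ with $t_i<2\tau$.

For large $k$, choose $m$ so that $t=\sigma k2^{-mH}$ lies in $[\tau,2\tau)$. Then $t_i\le t<t_{i+1}$ for one such $i$, and $(\sigma k)^p=t^p\rho^{-n}$. As $k\to\infty$, one has $m\to\infty$, $k\rho\to0$ and $M\to\infty$. Propositions 2.1 and 3.2, together with monotonicity, give

$$\liminf_{k\to\infty}Z(k)\ge\min_i\frac{A(t_i)}{t_{i+1}^p}-C\tau^{1-p}.\tag{3.2}$$

In the same way, for every $M_0$,

$$\limsup_{k\to\infty}Z(k)\le\max_i\frac{\mathbb E[\nu_{M_0}(t_{i+1};B)]}{t_i^p}+C\tau^{1-p}.$$

Let $M_0\to\infty$. Dominated convergence, parts (2) and (3) of Proposition 3.1, and (P2) yield

$$\limsup_{k\to\infty}Z(k)\le\max_i\frac{A((1+4\varepsilon)t_{i+2})}{t_i^p}+C'_\varepsilon\tau^{\beta-p}+C\tau^{1-p}.\tag{3.3}$$

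Letting $\tau\to\infty$ and then $\varepsilon\to0$ in (3.2) gives $\liminf Z\ge\kappa$. The right-hand side of (3.3) is finite, so $\kappa<\infty$. Since $1\le\beta<p$, the same two limits in (3.3) give $\limsup Z\le\kappa$. ∎

## 4. Estimates in a Single Column

This section proves Proposition 3.1. The main point is part (3), which shows that the outer islands carry few eigenvalues.

Near any point of the column, a tree function is a $W^{1,2}$ function of $y$ alone. It is identified with its continuous representative. Conversely, let $u$ be square integrable, constant on islands, and locally absolutely continuous on vertical lines, with $\partial_yu\in L^2$. Then $u$ is a tree function, by the characterisation of $W^{1,2}$ through absolute continuity on lines.

For $x\in Q$, define

$$s(x)=\sup\{y<g(x):\text{the island at level }y\text{ containing }x\text{ is outer}\}.$$

Then $\min g\le s\le g$, and the sets $\{s>y\}$ are open. Every island at level $y$ is contained in a single island at each lower level. This has two consequences.

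- If $y<s(x)$, the island at level $y$ containing $x$ is outer.
- If $s(x)<y<g(x)$, that island is inner, and $s$ is constant on it.

A tree function therefore vanishes on all outer islands if and only if it vanishes wherever $y\le s(x)$.

Finally, for each $\eta\in(0,1]$, the cube $Q$ can be divided into cubes of side $1/q\le\eta$ on whose closures the oscillation of $g$ is less than $\eta$. When $[g]<\infty$, this can be done with

$$q\ll([g]/\eta)^{1/\gamma}.\tag{4.1}$$

### 4.1 A Crude Bound and the Limit of Infinite Stiffness

*Proof of part (1).* The argument is of the kind used in [NS]. Take the above subdivision with $\eta=1/(3t)$. Over each subcube $S$, cut the column at height $\min_{\overline S}g-\eta$ into a box and a cap. The base of the box has side less than $\pi/t$. The box therefore has at most $1+t(1+\operatorname{osc}g)/\pi$ Neumann eigenvalues below $t^2$.

The cap has height at most $2\eta$, and its lower part is a box $D$ of height $\eta$. Suppose that $u$ has mean zero on $D$. Then $\|u\|_D\le(\eta/\pi)\|\nabla u\|_D$. Comparing values along vertical lines gives

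$$\|u\|_{\rm cap}^2\le4\|u\|_D^2+8\eta^2\|\partial_yu\|_{\rm cap}^2\le t^{-2}\|\nabla u\|_{\rm cap}^2 .$$

The cap thus has at most one eigenvalue below $t^2$. Neumann bracketing gives $\nu_1(t;g)\ll q^nt(1+\operatorname{osc}g)$, and (4.1) concludes the proof. ∎

For merely continuous $g$, the same argument shows that $\nu_1(t;g)$ is finite for all $t$. Hence $W^{1,2}(\mathcal C(g))$ embeds compactly in $L^2$. The same holds for $\Omega$.

*Proof of part (2).* Let $r$ be the eventual value of $\nu_M(t;g)$. For each large $M$, choose $r$ orthonormal functions on whose span $M^2\|\nabla_xu\|^2+\|\partial_yu\|^2\le t^2\|u\|^2$. Along a subsequence, they converge weakly in $W^{1,2}$ and strongly in $L^2$. The limits are $r$ orthonormal tree functions, and on their span $\|\partial_yu\|\le t\|u\|$. Therefore $\nu_\infty(t';g)\ge r$. ∎

*Proof of measurability.* Polynomials with rational coefficients are dense in $W^{1,2}(\mathcal C(g))$. To see this, reflect in the flat faces, shift vertically and mollify. Only countably many test spaces are thus needed to define $\nu_M(t;g)$, and this function is Borel in $g$. The proof of part (2) shows that

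$$\nu_\infty(t;g)=\sup_{t''<t}\ \lim_{M\to\infty}\nu_M(t'';g),$$

so $\nu_\infty$ is Borel too. For $\nu^\circ$, repeat the argument after adding the penalty $M^2\int_{\{y<s(x)\}}u^2$ to the form. This term is Borel in $g$, because $s$ is $1$-Lipschitz in $g$ for the uniform norm. ∎

### 4.2 Removal of the Outer Islands

*Proof of part (3).* Put $b=\min g-1$, $\eta=\varepsilon^2/(8t)$ and $y_i=b+i\eta$. An island at level $y_i$, with $i\ge1$, is called *marked* if it contains an outer island of level $y_{i+1}$.

**The number of marked islands.** Use the subdivision (4.1). Let $I$ be a marked island at level $y_i$, containing the outer island $I'$ of level $y_{i+1}$. Choose $z\in\partial Q\cap\overline{I'}$, and a subcube $S$ with $z\in\overline S$.

Since $g(z)\ge y_{i+1}$, one has $g>y_i$ on $\overline S$ and on a small ball around $z$. The intersection of this ball with $Q$ is connected and meets both $S$ and $I'$. Hence $S\subset I$.

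At most $2nq^{n-1}$ subcubes touch $\partial Q$, and there are at most $(1+\operatorname{osc}g)/\eta$ relevant levels. The number of marked islands is therefore at most $C_\varepsilon([g]t)^\beta$.

**Functions vanishing on the marked islands.** Let $u$ be a tree function which vanishes on every marked island. Take a point $(x,y)$ of the column with $y\le s(x)$. There is $i\ge1$ such that $|y-y_i|\le2\eta$ and $y_{i+1}<s(x)$. Indeed, take $i=1$ if $y\le y_2$, and otherwise choose $i$ with $y_{i+1}<y\le y_{i+2}$. Then $u(x,y_i)=0$, and so

$$|u(x,y)|^2\le2\eta\int_{|y'-y|\le2\eta}|\partial_yu(x,y')|^2\,dy',\tag{4.2}$$

where the integral is taken inside the column. Define

$$v(x,y)=\begin{cases}u(x,y)&\text{if }y\le s(x),\\ u(x,s(x))\max\{1-t(y-s(x)),0\}&\text{if }y>s(x).\end{cases}$$

On an island lying above $s$, both $s(x)$ and $u(x,s(x))$ are constant. Thus $v$ is constant on islands, and it is absolutely continuous on vertical lines. Integrating (4.2) gives

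$$\|v\|^2\le\Big(8\eta^2+\frac{2\eta}t\Big)\|\partial_yu\|^2\le\frac{\varepsilon^2}{t^2}\|\partial_yu\|^2,$$

$$\int_{\{y>s(x)\}}|\partial_yv|^2\le2\eta t\,\|\partial_yu\|^2\le\varepsilon^2\|\partial_yu\|^2 .$$

It follows that $Pu=u-v$ is a tree function which vanishes on all outer islands. It depends linearly on $u$. If $\|\partial_yu\|<t\|u\|$, then

$$\|Pu\|\ge(1-\varepsilon)\|u\|\qquad\text{and}\qquad\|\partial_yPu\|\le(1+\varepsilon)\|\partial_yu\|<(1+4\varepsilon)t\,\|Pu\|.$$

**Conclusion.** Take a space of tree functions of dimension $\nu_\infty(t;g)$ on whose nonzero elements $\|\partial_yu\|<t\|u\|$. Vanishing on a marked island is one linear condition. On the subspace where all these conditions hold, $P$ is injective. Its image is a test space for $\nu^\circ((1+4\varepsilon)t;g)$. ∎

### 4.3 Extension by Zero

*Proof of part (4).* Consider the part of the column above a subcube $J$. An island of this part whose closure avoids $\partial J$ is both open and closed in the corresponding slice of the whole column. It is therefore an inner island of the whole column.

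Now take a tree function above $J$ which vanishes on all islands whose closure meets $\partial J$. Its extension by zero is constant on the islands of the whole column, and is locally absolutely continuous on vertical lines. It is thus a tree function which vanishes on all outer islands.

Functions coming from different cubes have disjoint supports. For tree functions, the quotient $\|\partial_yu\|/\|u\|$ is unchanged by horizontal dilations. The vertical dilation by $q^H$ replaces $t$ with $tq^{-H}$, which gives the claim. ∎

## 5. Decomposition of the Domain

This section proves Proposition 3.2 by cutting $\Omega$ into boxes and columns. Implicit constants may depend on the path, on $\sigma$ and on $c$, but not on $k$ or $m$.

**The pieces.** Fix $j_0$ with $\sigma2^{-j_0H}<\min f$. For $J\in\mathcal D_j$ with $j\ge j_0$, put

$$b_J=\min_{\overline J}f-\sigma2^{-jH}.$$

If $J^*$ is the dyadic parent of $J$ and $j>j_0$, then $b_{J^*}<b_J$. Up to a null set, $\Omega$ is the disjoint union of

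- the boxes $J\times(0,b_J)$, with $J\in\mathcal D_{j_0}$;
- the boxes $J\times(b_{J^*},b_J)$, with $J\in\mathcal D_j$ and $j_0<j\le m$;
- the columns $\{(x,y):x\in J,\ b_J<y<f(x)\}$, with $J\in\mathcal D_m$.

By (2.2), the heights of the boxes of generation $j$ have sum $O(2^{j(n-H)})$. For the same reason, the columns have total volume $O(\rho^H)$.

**The boxes.** Consider a box with base of side $r$ and height $\ell$. Its Dirichlet and Neumann eigenvalues below $k^2$ correspond to the lattice points in an orthant of an ellipsoid. The two counts lie on either side of $c_dr^n\ell k^d$. They differ only by the points with a zero coordinate, whose number is

$$\ll(1+kr)^n+k\ell(1+kr)^{n-1}.\tag{5.1}$$

Since $k\rho\le1$ and $t\ge1$, the sum of (5.1) over all boxes is

$$\ll\sum_{j\le m}\big(2^{jn}+k2^{j(n-H)}+k^n2^{j(1-H)}\big)\ll\rho^{-n}+k\rho^{H-n}\ll t\rho^{-n}.$$

The volume of the columns, multiplied by $k^d$, is $O(k^d\rho^H)=O(t\rho^{-n})$. Hence, with either boundary condition, the total count over the boxes is

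$$c_d|\Omega|k^d+O(t\rho^{-n}).\tag{5.2}$$

**The columns.** The substitution $x=x_J+\rho z$, $y=f(x_J)+\sigma\rho^Hy'$ identifies the column above $J$ with $\mathcal C(B_J)$. It turns the inequality $\|\nabla u\|^2<k^2\|u\|^2$ into

$$M^2\|\nabla_zu\|^2+\|\partial_{y'}u\|^2<t^2\|u\|^2 .$$

*Completion of the proof of Proposition 3.2.* Neumann bracketing and (5.2) give the upper bound for $\mathcal R_\Omega(k^2)$.

The same bracketing applies to tree functions. On a box, these have at most $1+k\ell/\pi$ eigenvalues below $k^2$, which is within the bound (5.1). Since $\nu_\infty\le\nu_M$, the upper bound for $\mathcal T(k)$ follows.

As in Section 4.3, the functions counted by $\nu^\circ(t;B_J)$ extend by zero to tree functions on $\Omega$. This gives the lower bound for $\mathcal T(k)$. These extensions vanish on the boxes. Adding to them the Dirichlet eigenfunctions of the boxes and using (5.2) gives the lower bound for $\mathcal R_\Omega(k^2)$. ∎

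## 6. The Brownian Constant

This final section proves that $\kappa(2,1/2)=1/8$. The sum of the reciprocal eigenvalues of the tree diverges logarithmically, and the rate of divergence is computed in two ways. The principle is the one behind Dixmier's trace [Dx].

Throughout, $n=1$, $H=1/2$ and $\sigma=1$, and $c$ is chosen so that $\min f=1$. The islands are now intervals. Let $w(x,y)$ be the length of the island at level $y$ containing $x$.

### 6.1 Reduction to an Explicit Integral

Let $\mathcal L\subset L^2(\Omega)$ be the closed subspace of functions which are constant on islands. Define $V:\mathcal L\to\mathcal L$ by

$$V\varphi(x,y)=\int_0^y\varphi(x,y')\,dy'.$$

This operator maps $\mathcal L$ bijectively onto the tree functions vanishing at $y=0$, and $\partial_yV\varphi=\varphi$. Those functions have codimension one among all tree functions. The number of singular values $s_j(V)$ exceeding $1/k$ is therefore $\mathcal T(k)+O(1)$.

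By the Tree Counting Theorem, $s_j(V)^2\sim\kappa/j$ almost surely. Hence

$$\sum_{j\le N}s_j(V)^2\sim\kappa\log N\qquad\text{as }N\to\infty.\tag{6.1}$$

For $0<h<1/2$, put

$$\Theta(h)=\int_0^1\!\int_h^{f(x)}\frac{r-h}{w(x,f(x)-r)}\,dr\,dx .$$

**Lemma 6.1.** *Let $N=\lceil5h^{-2}\rceil$. With probability tending to $1$ as $h\to0$,*

$$\sqrt{\Theta(2h)}-5\;\le\;\Big(\sum_{j\le N}s_j(V)^2\Big)^{1/2}\le\;\sqrt{\Theta(h)}+5 .$$

*Proof.* Put $\pi_h(y)=\max\{h\lfloor y/h\rfloor-h,0\}$ and $V_h\varphi(x,y)=V\varphi(x,\pi_h(y))$. Then

$$\max\{y-2h,0\}\le\pi_h(y)\le\max\{y-h,0\}.\tag{6.2}$$

Young's inequality on vertical lines gives $\|V-V_h\|\le2h$.

**The Hilbert–Schmidt norm.** On $\mathcal L$, the functional $\varphi\mapsto V_h\varphi(x,y)$ is represented by an explicit function. At each level $y'<\pi_h(y)$, this function equals $1/w(x,y')$ on the island containing $x$. It vanishes everywhere else. Therefore

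$$\|V_h\|_{\rm HS}^2=\int_\Omega\int_0^{\pi_h(y)}\frac{dy'}{w(x,y')}\,dx\,dy .$$

By (6.2) and Fubini's Theorem, this quantity lies between $\Theta(2h)$ and $\Theta(h)$.

**The rank.** The function $V_h\varphi$ is determined by the values of $V\varphi$ on certain islands: those at a level $ih$, with $i\ge1$, on which $f$ exceeds $(i+1)h$. At most $(\max f)/h$ of them have left endpoint $0$. Each of the others begins with an interval $(a,b]$ on which $f$ crosses the band $[ih,(i+1)h]$ upwards. These intervals are pairwise disjoint.

Let $\theta_0=0$, and let $\theta_{j+1}$ be the first time after $\theta_j$ at which $|B-B(\theta_j)|=h/2$. Each interval $(a,b]$ contains some $\theta_j$, because $B(b)-B(a)=h$. The gaps $\theta_{j+1}-\theta_j$ are independent copies of $h^2$ times a fixed variable of mean $1/4$. By the weak law of large numbers, $V_h$ has rank at most $N$ with probability tending to $1$.

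On that event, $\sum_{j\le N}s_j(V_h)^2=\|V_h\|_{\rm HS}^2$. Also, $|s_j(V)-s_j(V_h)|\le2h$ for every $j$, and $2h\sqrt N\le5$ for small $h$. The triangle inequality in $\mathbb R^N$ completes the proof. ∎

### 6.2 Evaluation of the Integral

**Lemma 6.2.** *As $h\to0$, the ratio $\Theta(h)/\log(1/h)$ tends to $1/4$ in probability.*

*Proof.* For $x\in(0,1)$ and $r>0$, define

$$\tau_x^\pm(r)=\inf\{u>0:B(x\pm u)=B(x)-r\}\qquad\text{and}\qquad\tau_x=\tau_x^-+\tau_x^+ .$$

Then, for $r<f(x)$,

$$w(x,f(x)-r)=\min\{\tau_x^-(r),x\}+\min\{\tau_x^+(r),1-x\}.$$

For fixed $x$, the processes $\tau_x^\pm$ are the first passage times of two independent Brownian motions. If $G$ is a standard Gaussian variable, then $\tau^\pm_x(r)$ has the law of $r^2/G^2$ [MP], and $\tau_x(r)$ has the law of $4r^2/G^2$. In particular,

$$\mathbb E\big[1/\tau_x(r)\big]=\frac1{4r^2}\qquad\text{and}\qquad\mathbb E\big[\tau_x^\pm(r)^{-2}\big]=\frac3{r^4}.\tag{6.3}$$

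Three simplifications can be made in $\Theta(h)$. Each changes it by a quantity which is bounded in probability as $h\to0$.

- *The range $r>1$ can be discarded.* There $w$ is bounded away from zero, by the uniform continuity of $f$.
- *The length $w$ can be replaced with $\tau_x(r)$.* The difference $1/w-1/\tau_x(r)$ is nonnegative and at most $1+1/\tau_x^-(r)+1/\tau_x^+(r)$. It vanishes unless $\tau_x^-(r)>x$ or $\tau_x^+(r)>1-x$. That event has probability $O(r/\sqrt{x_*})$, where $x_*=\min\{x,1-x\}$. By (6.3) and the Cauchy–Schwarz inequality, the difference has expectation $O(r^{-3/2}x_*^{-1/4})$. This is integrable against $r\,dr\,dx$ on $(0,1)^2$.
- *The numerator $r-h$ can be replaced with $r$.* By (6.3), the resulting change has expectation at most $h\int_h^1dr/(4r^2)\le1/4$.

After the substitution $r=e^{-u}$, there remains

$$\int_0^1\!\int_0^{\log(1/h)}Z_x(u)\,du\,dx,\qquad\text{where}\quad Z_x(u)=\frac{e^{-2u}}{\tau_x(e^{-u})}.$$

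By Brownian scaling and (6.3), $Z_x$ is a stationary process of mean $1/4$. Birkhoff's Theorem shows that its time averages converge almost surely and in $L^1$. The limit depends only on the increments of $B$ in an arbitrarily small neighbourhood of $x$. It is therefore constant by Blumenthal's zero–one law, and so equals $1/4$.

The law of $Z_x$ does not depend on $x$. The convergence in $L^1$ is thus uniform in $x$, and can be integrated over $(0,1)$. ∎

### 6.3 Completion of the Proof of the First Main Theorem

*Proof.* Take $N=\lceil5h^{-2}\rceil$ and consider the ratio

$$\frac1{\log(1/h)}\sum_{j\le N}s_j(V)^2 .$$

By (6.1), it tends to $2\kappa$ almost surely as $h\to0$. By Lemmata 6.1 and 6.2, it tends to $1/4$ in probability. Hence $\kappa(2,1/2)=1/8$. Since $c_2=1/(4\pi)$, the First Main Theorem follows from the Second. ∎
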